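\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\cX{\mathcal{X}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\fm{\mathfrak{m}}
\def\sH{\mathsf{H}}
\def\sN{\mathsf{N}}
\def\osc{\mathrm{osc}}
\def\dist{\mathrm{dist}}
\def\Im{\mathrm{Im}\,}
\def\v{\vskip .1in}

\begin{document}

\begin{center}
{\Large\bf ON THE MODULUS OF CONTINUITY OF GEODESIC RAYS ACROSS THE CENTRAL FIBER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The potential of the geodesic ray of a test configuration is shown to have modulus of continuity $O(|\log\delta|^{-N})$, for every $N$, near an isolated singular point of the total space. The singularity and the dimension are arbitrary, and the estimate also holds along product families of such points. It is close to optimal: in an example of the latter kind, the modulus of continuity is at least $\exp(-(\log|\log\delta|)^{2+\epsilon})$. In particular, a geodesic ray need not be H\"older continuous on the total space, or on any resolution of it.
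\end{abstract}

\section{Introduction}

Let $L\to X$ be an ample line bundle over a compact complex manifold, and let $\cH$ be the space of positively curved metrics on $L$. In Donaldson's program \cite{Do}, the existence of metrics of constant scalar curvature is tested along geodesic rays in $\cH$. The rays which carry algebraic information are those attached to test configurations $\cL\to\cX\to\C$ \cite{PS07a}. Such a ray solves a Dirichlet problem for the homogeneous Monge-Amp\`ere equation on the part of $\cX$ over the unit disc, and one can ask about its regularity in three settings:

\v
1) On a resolution of $\cX$, after $\cL$ has been perturbed to become ample there.

2) For $\cL$ itself, away from the singularities of $\cX$, and so in finite time.

3) For $\cL$ itself, across the singularities of $\cX$, and so uniformly in time.
\v

The first is the subject of the theorem of Phong and Sturm \cite{PS07}, which gives a solution with bounded complex Hessian on the whole resolution. In the second, they obtained $C^{1,\alpha}$ regularity \cite{PS10,PS10a}. Chu, Tosatti and Weinkove \cite{CTW} raised this to $C^{1,1}$, which is optimal by the examples of Song and Zelditch \cite{SZ}. These estimates blow up at the singular set.

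\v
The present paper concerns 3). Theorem \ref{one} gives a modulus of continuity better than every power of $1/|\log\delta|$ at isolated singularities, and along product families of them. The singularities need not be log terminal, rational or $\mathbf{Q}$-Gorenstein. The natural hope would be H\"older continuity for all test configurations. Theorem \ref{two} disproves this, and shows that the exponent $N$ in Theorem \ref{one} cannot be allowed to grow like $(\log|\log\delta|)^{1+\epsilon}$.

\v
At a smooth point, one estimates the modulus of continuity by comparing the solution with its translates \cite{BT}. A general singular point has no useful automorphisms. We replace them by automorphisms of the ground field. A blow-up argument produces a function on the points of the singularity over a field of power series. We show that it is invariant under changes of the uniformizing parameter, and deduce from Izumi's theorem that it vanishes. The example is built from lacunary discs in a Hilbert modular cusp.

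\v
We do not treat arbitrary non-isolated singularities, and we do not close the gap between the two rates. The singular set in the example is a curve, so the question of H\"older continuity at isolated points is not settled here.

\v
There is related work on Monge-Amp\`ere equations on singular varieties. Continuity is proved in \cite{CGZ} for polarized varieties, and in \cite{GGZ} at isolated singularities. Closest to Theorem \ref{one} is the work of Do and Vu \cite{DV}. They obtain logarithmic moduli of continuity in big semi-ample classes, under hypotheses which include positivity of the anticanonical class. Guo, Ko\l odziej, Song and Sturm \cite{GKSS} prove H\"older estimates on smoothable log terminal varieties, under a lower bound for the Ricci curvature.

\section{Statement of theorems}

A test configuration for $(X,L)$ is a $\C^\times$-equivariant proper flat family $\cL\to\cX\to\C$, with $\cL$ ample on the fibers and with fiber $(X,L)$ over $1$. We assume that $\cX$ is normal, since normalization does not change the ray. Let $w$ be the coordinate on $\C$, and let $\cX_D=\{|w|\le1\}\subset\cX$. We write metrics as $e^{-\varphi}$ and call $\varphi$ a weight.

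Let $e^{-\varphi_0}\in\cH$, and extend $\varphi_0$ to $\partial\cX_D$ by the $S^1$ action. Let $\Phi$ be the upper envelope of the plurisubharmonic (psh) weights on $\cL$ over $\{|w|<1\}$ with boundary values at most $\varphi_0$. Fix a smooth weight $\Phi_0$ on $\cL$, and set $u=\Phi-\Phi_0$. We use the following known facts.

\v
(A) \cite{PS10}, \cite[Prop.~2.7]{Be16}. The weight $\Phi$ is psh and $S^1$-invariant, with boundary values $\varphi_0$, and $u$ is bounded. The restrictions of $\Phi$ to the fibers $w=e^{-t}$ form the geodesic ray of the test configuration starting at $\varphi_0$. As an envelope, $\Phi$ is {\it maximal}: if $v$ is a psh weight on an open set $\Omega\Subset\{|w|<1\}$ and $\limsup(v-\Phi)\le0$ at $\partial\Omega$, then $v\le\Phi$ on $\Omega$.

\v
(B) \cite{PS10}, \cite[\S\S2--3]{CTW}. Resolve $\cX$ by blow-ups over its singular set. Then $u$ is locally $C^{1,1}$ off the exceptional divisor, and $|\nabla u|$ is bounded by a constant times a negative power of the distance to this divisor.

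\v
Embed $\cX$ in the product of $\C$ and a projective space. For $V\subset\cX_D$, put
\[
\osc_V(\delta)=\sup\{|u(x)-u(x')|:\ x,x'\in V,\ \dist(x,x')\le\delta\}.
\]
We call a compact connected complex manifold $S$ in the central fiber an {\it edge} if a neighborhood of $S$ in $\cX$ is biholomorphic to a neighborhood of $\{0\}\times S$ in $Z\times S$, with $\cL$ pulled back from $S$. Here $Z\subset\C^m$ is any normal affine variety through $0$ which is smooth outside $0$. Every isolated singular point of $\cX$ is an edge.

\begin{theorem}\label{one}
Let $S$ be an edge of a normal test configuration, and let $e^{-\varphi_0}\in\cH$. Then $S$ has a neighborhood $V$ such that, for every $N$,
\[
\osc_V(\delta)\le C_N\,|\log\delta|^{-N},\qquad 0<\delta<1/2.
\]
If each connected component of the singular set is an edge, this holds with $V=\cX_D$. In particular, it holds on $\cX_D$ whenever $\cX$ has isolated singularities.
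\end{theorem}

\begin{theorem}\label{two}
There exist a polarized manifold $(X,L)$, a smooth metric $e^{-\varphi_0}\in\cH$, and a normal test configuration whose singular set is a disjoint union of edges isomorphic to $\P^1$, such that
\[
\osc_{\cX_D}(\delta)\ge\exp\big(-(\log|\log\delta|)^{2+\epsilon}\big)
\]
for every $\epsilon>0$ and all $\delta<\delta(\epsilon)$. The potential $u$ is not H\"older continuous on $\cX_D$, nor on any resolution of it.
\end{theorem}

\section{Proof of Theorem \ref{one}}

The proof consists of five lemmas and an application of maximality. By (B), we may assume that $Z$ is singular at $0$. Put $Z_r=Z\cap\{|z|<r\}$, and rescale so that $Z_2\times S$ lies in the product neighborhood, inside $\{|w|<1\}$. There we may take $\Phi_0$ to be pulled back from $S$, with curvature $\omega$. Then $u(z,\zeta)$ is $\omega$-psh. By (B) and the \L ojasiewicz inequality, there is $B\ge2$ such that, for small $z\ne0$,
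\begin{equation}\label{lip}
|u(z,\zeta)-u(z',\zeta)|\le|z|^{1-B}|z-z'|\qquad\text{if }|z-z'|\le|z|^{B-1}.
\end{equation}

Let $\pi:\tilde Z\to Z$ be a projective resolution, isomorphic outside a simple normal crossing divisor $E=\pi^{-1}(0)$. Let $\fm$ be the maximal ideal at $0$. There is an integer $C_1\ge1$ such that, for all $g\in\cO_{Z,0}$ and $y\in E$,
\begin{equation}\label{izumi}
\mathrm{ord}_y(g\circ\pi)>C_1j\quad\Longrightarrow\quad g\in\fm^{j+1}.
\end{equation}
Indeed, if $g\notin\fm^{j+1}$, Izumi's theorem \cite{I,BFJ} bounds the order of $g\circ\pi$ along each component of $E$ by $Cj$. The rest of the divisor of $g\circ\pi$ then has degree $O(j)$ on each component, and hence multiplicity $O(j)$ at each point of $E$.

\v
The first lemma is a form of the translation argument of \cite{BT}, carried out on the dual bundle as in \cite{Be09}.

\begin{lemma}\label{edge}
On $Z_1\times S$, the function $u$ is continuous and satisfies
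$|u(z,\zeta)-u(z,\zeta')|\le C\,\dist(\zeta,\zeta')$.
\end{lemma}

{\it Proof.} Let $\hat S$ be the affine cone obtained by contracting the zero section of $\cL^{-1}|_S$. The norm on $\cL^{-1}$ defined by $\Phi$ is a psh function $\Theta$ on $Z_2\times\hat S$. Let $\Sigma=\{|z|=1,\ \Theta\le1\}$. We claim that its polynomial hull is
\[
\hat\Sigma=\{|z|\le1,\ \Theta\le1\}.
\]
The inclusion $\subset$ holds because holomorphic and psh hulls agree on a Stein space \cite[\S6]{FN}. Conversely, let $P$ be a polynomial with $|P|\le1$ on $\Sigma$. Its homogeneous parts $P_l$ are sections of $\cL^l$ with $|P_l|\le\Theta^l$ on $|z|=1$, and hence on $|z|\le1$ by maximality. Thus $|P|\le(1-\Theta)^{-1}$ where $\Theta<1$. Applying this to the powers of $P$ proves the claim.

Since $\hat\Sigma$ is closed, $\Theta$ is lower semicontinuous. So $u$ is continuous.

Finitely many polynomial vector fields on $\hat S$ span its tangent spaces away from the vertex. Let $\phi$ be the time one flow of a combination of them with small coefficients of size $t$. By (B), $\Theta\circ\phi\le1+Ct$ on $\Sigma$. As $\Theta\circ\phi$ is psh, the same holds on $\hat\Sigma$. At the points where $\Theta=1$, this is the Lipschitz bound. Q.E.D.

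\v
Now put
\[
M(d)=\max\{|u(z,\zeta)-u(z',\zeta)|:\ |z|,|z'|\le e^{-d},\ \zeta\in S\}.
\]
It suffices to show that $M(d)=O(d^{-N})$ for every $N$. Indeed, given two points at distance $\delta$, Lemma \ref{edge} lets us assume that they have the same $\zeta$. If $|z|\ge\delta^{1/(2B)}$, then (\ref{lip}) bounds the difference of their values by $\delta^{1/2}$. Otherwise it is bounded by $M(c|\log\delta|)$.

Suppose then that $d^NM(d)$ is unbounded. Maximizing it on longer and longer intervals, we find $d_i\to\infty$ such that $M_i=M(d_i)$ satisfies
\begin{equation}\label{peak}
M_i\ge d_i^{-N},\qquad M(td_i)\le t^{-N}M_i\quad(0<t\le1).
\end{equation}
Set $\tau_i=e^{-d_i}$ and, for a parameter $q\ge1$, set $k_i=qd_i/M_i$. Then $k_i=\tau_i^{-o(1)}$. We usually omit the index $i$.

The next step is a version of Demailly's Bergman kernel approximation \cite{De92} which takes place in a space of dimension independent of $i$. Let $W$ be the dual of the space of polynomials of degree $<K$ on $\C^m$, with its standard norm $|\cdot|$. Let $e(z)\in W$ be evaluation at $z$.

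\begin{lemma}\label{norms}
There is a constant $C_0$ with the following property. For all $q\ge1$ and $0<s<1$, there exist $K$, $R$ and, for large $i$, Hermitian norms $H_\zeta$ on $W$, $\zeta\in S$, such that:

\v
(i) $\log H_\zeta(\ell)$ is $k\omega$-psh on $W\times S$;

(ii) $H_{\zeta'}\le e^{Ck\,\dist(\zeta,\zeta')}H_\zeta$;

(iii) $\tau^R|\ell|\le e^{-ku(0,\zeta)}H_\zeta(\ell)\le\tau^{-R}|\ell|$;

(iv) $|\log H_\zeta(e(z))-ku(z,\zeta)|\le C_0\log(1/|z|)$ for $z\in Z$, $\tau^2\le|z|\le\tau^{s/2}$.
\end{lemma}

{\it Proof.} Define $r$ by $r^{C_1+2}=\tau^{s/2}$. For holomorphic forms $\gamma$ of top degree on $\pi^{-1}(Z_r)$, put $\|\gamma\|_\zeta^2=\int|\gamma|^2e^{-2ku(\cdot,\zeta)}$. Choose finitely many sections $\theta_a$ of $K_{\tilde Z}^{-1}$ without common zeros outside $E$. By normality, the products $\theta_a\gamma$ are holomorphic functions on $Z_r$. For $z$ as in (iv) and $i$ large,
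\begin{equation}\label{berg}
|z|^C\le e^{-ku(z,\zeta)}\sup_{\|\gamma\|_\zeta=1}\max_a|\theta_a\gamma(z)|\le|z|^{-C},
\end{equation}
with $C$ independent of $q$ and $s$. To see this, note that by (\ref{lip}) the function $ku$ varies by at most $k|z|\le1$ on the ball of radius $|z|^B$ about $z$. The upper bound is then the mean value inequality on $\tilde Z$. For the lower bound, cut off a local generator of $K_{\tilde Z}$ inside this ball, and correct it by the $L^2$ estimate for $\bar\partial$ \cite{De82} with the weight
\[
2ku(z',\zeta)+|z'|^2+2\dim Z\,\log|z'-z|.
\]
By the \L ojasiewicz inequality, all losses are fixed powers of $|z|$.

Next we replace functions by polynomials. Fix $y\in E$. By (\ref{izumi}), we can assign to each germ $g$ a polynomial $Pg$ of degree $<K$, depending linearly on the $C_1K$-jet of $g\circ\pi$ at $y$, such that $g-Pg\in\fm^K$. If $|g|\le1$ on $Z_{r/2}$, Cauchy's inequalities bound the coefficients of $Pg$ by $C_Kr^{-C_1K}$. Apply the Schwarz lemma to the maximum of $\log|g-Pg|$ over the fibers of a generic linear projection to $\C^{\dim Z}$. This gives
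\[
|g-Pg|\le C_Kr^{-C_1K}(|z|/r)^K\le C_Kr^K\qquad\text{for }|z|\le\tau^{s/2}.
\]
By (\ref{peak}) and the mean value inequality, there is $R_1=R_1(q,s)$ such that on $Z_{r/2}$
\[
|\theta_a\gamma|\le\tau^{-R_1}e^{ku(0,\zeta)}\|\gamma\|_\zeta,\qquad
e^{ku(z,\zeta)}\ge\tau^{R_1}e^{ku(0,\zeta)}.
\]
So for $K$ large, (\ref{berg}) holds with $P(\theta_a\gamma)$ in place of $\theta_a\gamma$, up to a factor $2$. With $R$ large, define
\[
H_\zeta(\ell)^2=\sum_a\sup_{\|\gamma\|_\zeta=1}|\ell(P(\theta_a\gamma))|^2+\tau^{2R}e^{2ku(0,\zeta)}|\ell|^2.
\]
Then (iii) and (iv) hold, and (ii) follows from Lemma \ref{edge}.

For (i) we use Berndtsson's theorem \cite{Bn}: given a psh weight on the product of a Stein manifold and a disc, the norm of a holomorphic family of bounded functionals on the fiberwise $L^2$ holomorphic top forms has subharmonic logarithm. In this generality it follows by extending an extremal form with the optimal constant, as in \cite[\S3.5]{GZ}. It applies here, because removing a hypersurface makes $\pi^{-1}(Z_r)$ Stein and does not change the space of forms. Q.E.D.

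\v
We also need a fact from linear algebra. The singular values $\lambda_1\ge\dots\ge\lambda_\nu$ of a Hermitian norm on $\C^\nu$ are taken relative to the standard norm.

\begin{lemma}\label{chain}
Let $H_0,\dots,H_n$ be Hermitian norms on $\C^\nu$, and let $\rho\ge2$. Assume that consecutive norms differ by a factor at most $\rho$, and that the singular values of each norm are within a factor $\rho$ of those of $H_0$. Then $H_n$ and $H_0$ differ by a factor at most $(n\rho)^{C_\nu}$.
\end{lemma}

{\it Proof.} Let $\Lambda$ be the diagonal matrix of the singular values of $H_0$. There are unitary matrices $V_l$ such that $H_l(x)$ is within a factor $\rho$ of $|\Lambda V_lx|$. For $V$ unitary and $i<j$, let $a_{ij}(V)$ be $\lambda_i/\lambda_j$ times the operator norm of the block of $V$ with rows $\le i$ and columns $\ge j$. Since $\|\Lambda V_lV_{l-1}^{-1}\Lambda^{-1}\|\le\rho^3$, we have $a_{ij}(V_lV_{l-1}^{-1})\le\rho^3$. Block multiplication gives
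\[
a_{ij}(VV')\le a_{ij}(V)+a_{ij}(V')+\sum_{i<h<j}a_{ih}(V)\,a_{hj}(V').
\]
Induction on $j-i$ yields $a_{ij}(V_lV_0^{-1})\le(\nu n\rho^3)^{j-i}$ for all $l\le n$. This bounds the entries of $\Lambda V_nV_0^{-1}\Lambda^{-1}$ above the diagonal, and the other entries are at most $1$. Reversing the chain gives the same bound for the inverse matrix. Q.E.D.

\v
We now pass to the limit. Fix a nonprincipal ultrafilter on the set of indices $i$. Limits and the symbol $o(1)$ will refer to it. For a sequence $a=(a_i)$ of complex numbers, put $\|a\|=\lim|a_i|^{1/d_i}$. The sequences with $\|a\|<\infty$, modulo those with $\|a\|=0$, form Robinson's field $\F\supset\C$. It is non-Archimedean, algebraically closed and spherically complete. By Kaplansky's theorem it is a field of Hahn series \cite{K,TW}:
\[
\F=\Big\{\sum_{x\in\R}c_x\tau^x:\ c_x\in\F_0,\ \text{with well-ordered support}\Big\}.
\]
Here $\|\tau\|=e^{-1}$, and $\F_0\supset\C$ is a subfield on which $\|\cdot\|$ is trivial. For $b>0$, the substitution $\tau^x\mapsto\tau^x\exp(x\tau^b)$ is an isometric automorphism $\sigma_b$ of $\F$ over $\F_0$, and
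\begin{equation}\label{sigma}
\|\sigma_ba-a\|\le e^{-b}\|a\|,\qquad\text{with equality if }\|a\|\ne1.
\end{equation}

For $0<t\le1$, let $Z^t=\{z\in Z(\F):\|z\|=e^{-t}\}$. Each $\sigma_b$ acts on $Z^t$, because $Z$ is defined over $\C$. By the \L ojasiewicz inequality, each point of $Z^t$ is represented by a sequence in $Z$. For sequences $(z_i,\zeta_i)$ in $Z_1\times S$ with $\|z\|<1$, define
\[
U(z,\zeta)=\lim\frac{u(z_i,\zeta_i)-u(0,\zeta_i)}{M_i}.
\]
By (\ref{peak}), $|U|\le s^{-N}$ if $|z_i|\le\tau_i^s$ with $0<s\le1$. By (\ref{lip}) and (\ref{peak}), $U(\cdot,\zeta)$ is a well-defined bounded function on $Z^t$, and
\begin{equation}\label{const}
U(z',\zeta)=U(z,\zeta)\qquad\text{if }z,z'\in Z^t,\ \|z'-z\|\le\|z\|^B.
\end{equation}
Similarly, the norms of Lemma \ref{norms} define ultrametric norms
\[
\sH_\zeta(\ell)=\lim\big(e^{-ku(0,\zeta_i)}H_{\zeta_i}(\ell_i)\big)^{1/d_i}
\]
on $W\otimes\F$, and (iv) becomes
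\begin{equation}\label{approx}
|\log\sH_\zeta(e(z))-qU(z,\zeta)|\le C_0\qquad\text{for }z\in Z^t,\ s\le t\le1.
\end{equation}

The following lemma is the main step.

\begin{lemma}\label{inv}
For all $b>0$, $0<t\le1$, $z\in Z^t$ and all sequences $\zeta$, we have $U(\sigma_bz,\zeta)=U(z,\zeta)$.
\end{lemma}

{\it Proof.} Let $\sigma=\sigma_b^{\pm1}$. Choose $0<s<t$ with $Bs\le b$, and apply Lemma \ref{norms}. For sequences $P=(z_i,\zeta_i)$ with $|z_i|\le\tau_i^s$, put
\[
\Delta(P)=\log\sH_\zeta(e(\sigma z))-qU(z,\zeta).
\]
This is a bounded function. If $|z_i|=\tau_i^s$, then $\Delta(P)\le C_0$ by (\ref{sigma}), (\ref{const}) and (\ref{approx}). We claim that $\Delta\le C_0$ everywhere. Granting this, (\ref{approx}) gives $U(\sigma z,\zeta)\le U(z,\zeta)+2C_0/q$ on $Z^t$, and the lemma follows as $q\to\infty$.

To prove the claim, we replace $\sigma$ by a linear map on a region where $H_\zeta$ moves little, and apply maximality there. A penalty term will take care of the boundary of the region.

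Let $\nu=\dim W$, and let $\lambda_j(\zeta)$ be the singular values of $H_\zeta$. Property (i) is Griffiths seminegativity, up to a twist, so it passes to exterior powers. Hence $\log(\lambda_1\cdots\lambda_j)$ is $jk\omega$-psh. By (iii) and (\ref{peak}), there is $R'$ such that the continuous functions
\[
f_j(z,\zeta)=d^{-1}\big(\log(\lambda_1\cdots\lambda_j)-jku(z,\zeta)\big)+R',\qquad 1\le j\le\nu,
\]
take values in $[0,2R']$ for $|z|\le\tau^s$. Write $f_j(P)=\lim f_j(P_i)$, and set $\epsilon=b/(9C_\nu)$.

If the claim fails, choose $\eta>0$ with $\sup\Delta>C_0+\eta(4\nu R'^2+\epsilon^2)$. Put $\Delta_\eta=\Delta+\eta\sum f_j^2$, and choose $P=(z,\zeta)$ with
\begin{equation}\label{near}
\Delta_\eta(P)>\sup\Delta_\eta-\eta\epsilon^2>C_0+4\eta\nu R'^2.
\end{equation}
The last quantity bounds $\Delta_\eta$ on sequences with $|z_i|=\tau_i^s$. So we may assume that $P_i\in Z_{\tau^s}\times S$. Let $\Omega_i$ be the connected component containing $P_i$ of
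\[
\{x\in Z_{\tau^s}\times S:\ |f_j(x)-f_j(P_i)|<\epsilon\ \text{ for all }j\}.
\]

Orthonormal bases for the norms $e^{-ku(0,\zeta_i)}H_{\zeta_i}$ give a basis $(\ell_j)$ of $W\otimes\F$ with $\sH_\zeta(\sum a_j\ell_j)=\max\|a_j\|$. Let $A$ be the $\F$-linear map with $A(\sigma^{-1}\ell_j)=\ell_j$, and represent it by complex matrices $A_i$. If $\ell=\sum a_j\sigma^{-1}\ell_j$, then $\sigma\ell-A\ell=\sum(\sigma a_j-a_j)\ell_j$. Hence
\begin{equation}\label{linear}
\sH_\zeta(\sigma\ell-A\ell)\le e^{-b}\,\sH_\zeta(A\ell)\qquad\text{for all }\ell.
\end{equation}

Let $(z_i',\zeta_i')\in\overline\Omega_i$. The projection of $\overline\Omega_i$ to $S$ is connected, so it contains a chain from $\zeta_i$ to $\zeta'_i$ with steps at most $1/k$. A shortest such chain has $O(k^{2\dim S})=\tau^{-o(1)}$ points. By (ii) and the definition of $\Omega_i$, Lemma \ref{chain} applies along it to the norms $H/\lambda_1$, with $\rho=\tau^{-3\epsilon}$. Thus $\sH_{\zeta'}$ is within a factor $e^{b/3}$ of a multiple of $\sH_\zeta$. Now (\ref{linear}) and the ultrametric inequality give $\sH_{\zeta'}(\sigma\ell)=\sH_{\zeta'}(A\ell)$. Since $e(\sigma z')=\sigma e(z')$, it follows that on sequences in $\overline\Omega_i$ the function $\Delta$ is the limit of
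\[
g_i(z',\zeta')=d^{-1}\big(\log H_{\zeta'}(A_ie(z'))-ku(z',\zeta')\big).
\]

The function $g_i+2\eta\sum_jf_j(P)f_j$ has the form $c(v-u)$, with $c>0$ and $v$ an $\omega$-psh function. By maximality, there is $Q_i\in\partial\Omega_i$ at which it is at least as large as at $P_i$. In the limit, this reads
\[
\Delta_\eta(Q)\ge\Delta_\eta(P)+\eta\sum_j(f_j(Q)-f_j(P))^2.
\]
Along the ultrafilter, either $Q_i$ lies on $|z|=\tau^s$, or $|f_j(Q)-f_j(P)|=\epsilon$ for some $j$. Both cases contradict (\ref{near}). Q.E.D.

\v
Invariance implies an inequality of Harnack type.

\begin{lemma}\label{harnack}
Let $t=1/(BC_1)$. Then $U(z,\zeta)\ge U(z',\zeta)$ for all $z\in Z^t$, $z'\in Z^1$ and all sequences $\zeta$.
\end{lemma}

{\it Proof.} Apply Lemma \ref{norms} with $s=t$. On polynomials of degree $<K$ over $\F$, consider the ultrametric seminorm
\[
\sN(p)=\sup_{y\in Z^t}\|p(y)\|\,e^{-qU(y,\zeta)}.
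\]
By Lemma \ref{inv}, it is invariant under each $\sigma_b$ acting on coefficients. On polynomials over $\F_0$, its sublevel sets are linear subspaces. Choose a basis $(v_h)$ adapted to this flag. Then
\begin{equation}\label{orth}
\sN\Big(\sum a_hv_h\Big)=\max_h\|a_h\|\,\sN(v_h)
\end{equation}
for $a_h\in\F_0$.

We show that (\ref{orth}) holds for $a_h\in\F$, by the usual argument of Galois descent. Let $p=\sum a_hv_h$ be a counterexample with the fewest nonzero terms. All these terms have the same seminorm $\mu>\sN(p)$, and we may assume that one coefficient is $1$. Then $\sigma_bp-p$ has fewer terms, so (\ref{orth}) applies to it and gives
\[
\|\sigma_ba_h-a_h\|\le\|a_h\|\,\sN(p)/\mu .
\]
For small $b$, this and (\ref{sigma}) force $\|a_h\|=1$ whenever $a_h\ne0$. Replacing each $a_h$ by its leading coefficient changes $p$ by a polynomial of seminorm $<\mu$. This contradicts (\ref{orth}) over $\F_0$.

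By duality for the norms $H_{\zeta_i}$, there is a polynomial $p$ with $\|p(y)\|\le\sH_\zeta(e(y))$ for all $y$, and equality at $y=z'$. By (\ref{approx}) and (\ref{orth}), one of its terms $av=a_hv_h$ satisfies
\begin{equation}\label{term}
\log\sN(av)\le C_0,\qquad\log\|av(z')\|\ge qU(z',\zeta)-C_0.
\end{equation}
Let $j$ be the largest integer with $v|_Z\in\fm^j\otimes\F_0$. It is finite since $v(z')\ne0$, and $\|v(z')\|\le e^{-j}$.

Represent $v$ by complex polynomials $v_i$. As $v$ is defined over $\F_0$, both $v_i$ and its class in $\cO_{Z,0}/\fm^{j+1}$ have size $\tau^{o(1)}$. By (\ref{izumi}), the class of a polynomial vanishes whenever the $C_1j$-jet of its pullback vanishes at a point of $E$. Apply the \L ojasiewicz inequality on the product of $E$ with the unit sphere of polynomials. It shows that the $C_1j$-jet of $v_i\circ\pi$ has size at least $\tau^{o(1)}$, uniformly on $E$. The same is then true at $\pi^{-1}(z_i)$, whose distance to $E$ is at most a fixed positive power of $\tau$. By Cauchy's inequalities, there is $y\in Z^t$ with
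\[
\|y-z\|\le\|z\|^B,\qquad\|v(y)\|\ge\|z\|^{BC_1j}=e^{-j}\ge\|v(z')\|.
\]
Now (\ref{const}) and (\ref{term}) give
\[
qU(z,\zeta)+C_0\ge\log\|av(y)\|\ge qU(z',\zeta)-C_0,
\]
and we let $q\to\infty$. Q.E.D.

\v
{\it Proof of Theorem \ref{one}.} Let $\bar u_i(\zeta)=\max_{|z|\le\tau_i}u(z,\zeta)$. This function is $\omega$-psh, and the maximum is attained on $|z|=\tau_i$. Lemma \ref{harnack} holds for all sequences, so
\[
u(z,\zeta)\ge\bar u_i(\zeta)-o(1)M_i
\]
uniformly on $\{|z|=\tau_i^t\}\times S$. By maximality, the same inequality holds for $|z|\le\tau_i^t$. Restricting to $|z|\le\tau_i$, we get $M_i\le o(1)M_i$, a contradiction. Hence $M(d)=O(d^{-N})$ for every $N$. The global statement follows from the local one and (B). Q.E.D.

\section{Proof of Theorem \ref{two}}

We first construct psh functions near a cusp, and then a test configuration whose ray detects them. The notation of this section is independent of that of the previous one.

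\v
Let $Y_0$ be the Baily-Borel compactification of a Hilbert modular surface of principal level at least $3$ \cite{vdG}. It is a normal projective surface, smooth away from finitely many cusps. For $z$ in the product $\mathbf{H}^2$ of two upper half planes, write
\[
\Im z=n(z)\,(e^{\alpha(z)},e^{-\alpha(z)}).
\]
For $n_0$ large, the cusp $o$ at infinity has a neighborhood $\cB$ such that $\cB\setminus\{o\}$ is the quotient of $\{n(z)>n_0\}$ by a lattice $\Lambda\subset\R^2$ of translations and a map $\varepsilon z=(e^{12\kappa}z_1,e^{-12\kappa}z_2)$. Here $\kappa>0$ and $\varepsilon\Lambda=\Lambda$. For $m$ in the dual lattice $\Lambda^*$ with positive coordinates, write $m=n_m(e^{-\alpha_m},e^{\alpha_m})$. Then $n_m\ge c>0$ and
\begin{equation}\label{cosh}
\langle m,\Im\varepsilon^lz\rangle=2n_m\,n(z)\cosh(\alpha(z)-\alpha_m+12\kappa l).
\end{equation}
Holomorphic functions vanishing at $o$ are Fourier series in such $m$. So the image of $z$ is at distance $O(e^{-cn(z)})$ from $o$.

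Every open cone contains a basis of $\Lambda^*$. For $\beta\in\Z$, choose a basis $m_{\beta1},m_{\beta2}$ consisting of positive vectors with $|\alpha_m-\beta\kappa|<\kappa$, in such a way that $\beta\mapsto\beta+12$ corresponds to the action of $\varepsilon$. For $x\in\cB$ the image of $z$, and $\xi\in\C^2$, put
\[
G_\beta(x,\xi)=\sum_{l\in\Z}\log\max_{a=1,2}\big|1-e^{2\pi i\langle m_{\beta a},\,\varepsilon^lz-\xi\rangle}\big|.
\]
This tends to $0$ as $x\to o$, and defines a psh function on $\cB\times\C^2$ with $G_\beta(o,\xi)=0$. Let $\rho=\rho(x,\xi)$ be the minimum of $1$ and the Euclidean distance from $\xi$ to the set of preimages of $x$, with $\rho(o,\xi)=1$.

Fix $n_1>n_0$. Below, $J$ is a large integer, and constants do not depend on $J$.

\begin{lemma}\label{green}
There is $C_2$ such that the following hold for $|\beta|\le J$ and $\xi\in\mathbf{H}^2$ with $n(\xi)\ge n_1$ and $\Im\xi_1,\Im\xi_2\le n_1e^{\kappa J}$:

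\v
(i) $\log\rho-C_2J\le G_\beta\le e^{C_2J}$;

(ii) $G_\beta\le\log\rho+C_2J$, if $|\alpha(\xi)-\beta\kappa|\le4\kappa$ and $\rho\le e^{-C_2J}$.
\end{lemma}

{\it Proof.} Let $T=1+\max_a\langle m_{\beta a},\Im\xi\rangle\le e^{CJ}$. By (\ref{cosh}), only $O(J)$ indices $l$ satisfy $\min_a\langle m_{\beta a},\Im\varepsilon^lz\rangle\le2T$, and the other indices contribute $O(1)$ in total. Each term is at most $2\pi T$. This gives the upper bound in (i).

The norm $|v|_\beta=\max_a|\langle m_{\beta a},v\rangle|$ is within a factor $e^{CJ}$ of the Euclidean norm. Let $\rho_l$ be the distance from $\varepsilon^lz-\xi$ to $\Lambda$ in this norm. Since the $m_{\beta a}$ form a basis, the $l$-th term is at least $\log\min(1,\rho_l)-C$. The points $\Im\varepsilon^lz$ are uniformly separated for $|\cdot|_\beta$, as one sees by reducing to $0\le\beta<12$. So at most one $\rho_l$ is smaller than a fixed constant. This gives the lower bound in (i).

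For (ii), choose $z$ with $|z-\xi|=\rho$. Then $|\alpha(z)-\alpha_m|\le6\kappa$ for both basis vectors $m$, so (\ref{cosh}) is smallest at $l=0$. Hence every term is bounded above by a constant, while the term $l=0$ is at most $\log\rho+CJ$. Q.E.D.

\begin{lemma}\label{disc}
For large $J$, there exist a holomorphic map $\gamma_J$ from the closed unit disc to $\{n\ge n_1\}\subset\cB$ and a psh function $h^J\ge0$ on $\cB\times\C$ such that:

\v
(i) $\dist(\gamma_J(0),o)\le\exp(-e^{cJ})$, and $\gamma_J$ maps the unit circle into a fixed compact subset of $\cB\setminus\{o\}$;

(ii) $h^J(o,0)\ge1$, and $h^J(x,\zeta)\le e^{CJ^2}$ for $|\zeta|\le3$;

(iii) $h^J=0$ within distance $e^{-CJ^2}$ of the curve $\Gamma_J=\{(\gamma_J(\zeta),\zeta):|\zeta|=1\}$.
\end{lemma}

{\it Proof.} Let $K=3^{AJ}$, where $A$ is a fixed integer so large that $e^{C_2J}\le K^{1/4}$ and $e^{4\kappa J}\le K$. Write $\zeta=e^{-t+i\vartheta}$, and put
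\[
t_j=K^{-6j-4},\qquad\alpha_j(\vartheta)=\kappa\sum_{1\le l\le\min(j,J)}\cos(K^{6l}\vartheta).
\]
Let $\xi(\zeta)$ be a holomorphic map from the unit disc to $\mathbf{H}^2$ with $\Im\xi=n_1(e^{\alpha_J},e^{-\alpha_J})$ on the circle. These boundary values are a variant of Riesz products. By the Cauchy-Schwarz inequality, $n(\xi)\ge n_1$. The Fourier coefficients of $e^{\kappa\cos\vartheta}$ are positive, and its mean $I$ exceeds $1$. Also $\alpha_J(\vartheta+\pi)=-\alpha_J(\vartheta)$, because $K$ is odd. Hence
\begin{equation}\label{deep}
n(\xi(0))\ge n_1I^J.
\end{equation}

We claim that, for $0\le j\le J$,
\begin{equation}\label{angle}
|\alpha(\xi(\zeta))-\alpha_j(\vartheta)|\le2\kappa\qquad\text{if }t_{j+1}/2\le t\le2Kt_j,
\end{equation}
with no upper bound on $t$ needed when $j=0$. Write $e^{\pm\alpha_J}=e^{\pm\alpha_{j+1}}R_\pm$. The functions $R_\pm$ have period $2\pi K^{-6j-12}$ and the same mean $\bar R\ge1$. Integrating by parts, we see that replacing $R_\pm$ by $\bar R$ in the Poisson integral causes an error at most
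\[
Ce^{2\kappa J}K^{-6j-12}(t^{-1}+K^{6j+6})\le Ce^{2\kappa J}K^{-2}.
\]
Next, $e^{\pm\alpha_{j+1}}$ is within a factor $e^\kappa$ of $e^{\pm\alpha_j}$. Finally, the Poisson integral of $e^{\pm\alpha_j}$ differs from its boundary value by at most $Ce^{\kappa J}(K^{6j}t)^{1/2}$, and not at all if $j=0$. Both additive errors are $o(e^{-\kappa J})$. So the components of $\Im\xi$ are within a factor $e^{2\kappa}$ of $n_1\bar Re^{\pm\alpha_j}$, which proves (\ref{angle}). For $j=J$ we have $\bar R=1$, so that $n(\xi)\le e^{2\kappa}n_1$ in that range.

\v
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. For $1\le j\le J$ and $|\beta|\le J$, put
\[
\psi_{j\beta}=-t/t_j+C_3K^{12j+1}t^2-K\chi(\alpha_j(\vartheta)/\kappa-\beta).
\]
This is subharmonic if the constant $C_3$ is large. For $0\le t\le2t_{j-1}$, the second term is at most $t/(2t_j)$. So in this range $\psi_{j\beta}\le0$, and $\psi_{j\beta}\le-K$ unless $t\le2Kt_j$ and $|\alpha_j-\beta\kappa|\le2\kappa$. Also $\max_\beta\psi_{j\beta}\ge-2$ for $t\le2t_j$.

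Define psh functions of $(x,\zeta)$ by
\begin{align*}
h_0&=\big(\log K+G_0(x,\xi(\zeta))\big)_+&&(t>t_1/2),\\
h_j&=K^j\max_\beta\big((j+1)\log K+\psi_{j\beta}+G_\beta(x,\xi(\zeta))\big)_+&&(t_{j+1}/2<t<2t_{j-1}),\\
h_{J+1}&=K^{J+1}(3-t/t_{J+1})_+&&(t\in\R),
\end{align*}
where $1\le j\le J$ in the second line. By Lemma \ref{green}(i), we have $h_j\le K^{j+1}$ for $j\le J$, and the terms with $\psi_{j\beta}\le-K$ vanish. By (\ref{angle}), Lemma \ref{green}(ii) applies to the remaining terms. Therefore, for $0\le j\le J$:

\v
(a) $h_j=0$ where $\rho(x,\xi(\zeta))\le K^{-j-5/4}$;

(b) $h_{j+1}=0$ near $t=t_j$;

(c) $h_{j+1}\ge h_j$ near $t=t_{j+1}$.
\v

\noindent Here (c) is clear for $j=J$. For $j<J$, we may assume by (a) that $\rho\ge K^{-j-5/4}$. Lemma \ref{green}(i) then gives $h_{j+1}\ge K^{j+1}(\frac12\log K-2)\ge K^{j+1}$.

Let $h=h_0$ for $t\ge t_0$, let $h=\max(h_j,h_{j+1})$ for $t_{j+1}\le t\le t_j$, and let $h=h_{J+1}$ for $t\le t_{J+1}$. By (b) and (c), $h$ is psh on $\cB\times\C$. It satisfies (ii). By (a), it vanishes where $t\ge3t_{J+1}$ and $\rho\le K^{-J-2}$. For $t\ge3t_{J+1}$ we have $|\xi'|\le e^{CJ^2}$. Near the circle $t=4t_{J+1}$ we have $n_1\le n(\xi)\le e^{2\kappa}n_1$, and the covering map distorts distances there by at most $e^{CJ}$. So $h$ vanishes within distance $e^{-CJ^2}$ of the graph of $\xi$ over this circle.

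Rescale $\zeta$ so that this circle becomes the unit circle. Let $h^J=h$, and let $\gamma_J$ be the projection of $\xi$ to $\cB$. The distance bound in (i) follows from (\ref{deep}). Q.E.D.

\v
Next we construct the test configuration. Embed $Y_0$ in a projective space so that $o$ is the origin of an affine chart, and take $n_0$ so large that $\overline\cB$ lies in this chart. Let $\varrho_1$ be a smooth psh weight on $\cO(1)$ which, in the chart, is nonnegative, vanishes near $o$ and is positive on $\partial\cB$. A suitable convex function of $\log|x|^2$ will do. Choose $n_1$ so that $\varrho_1=0$ on $\{n\ge n_1\}$.

Let $Y=Y_0\times\P^1$, with the ample bundle $H=\cO(1)\boxtimes\cO(1)$. The function
\[
\mu(\zeta)=\log\Big(1+\frac{2|\zeta|^4}{1+2|\zeta|^2}\Big)
\]
is a smooth weight on $\cO_{\P^1}(1)$. Let $\tilde Y_0\to Y_0$ be a resolution of the cusps.

\begin{lemma}\label{config}
There is a normal test configuration for a polarized manifold $(X,L)$ with the following properties.

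\v
(i) The central fiber contains $Y$, and $\cL|_Y=H$. The curves $\{\text{cusp}\}\times\P^1$ are edges, and $\cX$ is smooth elsewhere.

(ii) Let $f$ be a function on $Y$ which is smooth and sufficiently $C^2$-small on $\tilde Y_0\times\P^1$. Then there is $e^{-\varphi_0}\in\cH$ such that $\Phi|_Y$ is the largest psh weight on $H$ below $\Psi=\varrho_1+\mu+f$.
\end{lemma}

{\it Proof.} Let $\mathcal{A}$ be very ample on $\tilde Y_0$, with a basis of sections $s=(s_0,\dots,s_N)$. Put
\[
X=\tilde Y_0\times\P^1\times\P^{2N+1},\qquad\mathcal{D}=\mathcal{A}\boxtimes\cO\boxtimes\cO(1),\qquad L=p^*H\otimes\mathcal{D},
\]
where $p:X\to Y$ is the projection. Let $(y',y'')\in\C^{N+1}\oplus\C^{N+1}$ be homogeneous coordinates on the last factor. The section $\varsigma=\sum s_jy_j'$ of $\mathcal{D}$ has a smooth zero divisor.

Let $\mathcal{R}=\bigoplus_{l\ge0}p_*\mathcal{D}^l$ and $\mathcal{C}=\mathrm{Proj}_Y\mathcal{R}[\upsilon]$, with $\upsilon$ of degree one. Thus $\mathcal{C}$ is obtained from the $\P^1$-bundle compactifying $\mathcal{D}^{-1}$ by contracting the zero section onto $Y$. Define
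\[
\cX=\{\varsigma=w\upsilon\}\subset\mathcal{C}\times\C,\qquad\cL=H\otimes\cO_{\mathcal{C}}(1),
\]
and let $\lambda\in\C^\times$ act by $(\upsilon,w)\mapsto(\lambda^{-1}\upsilon,\lambda w)$. The bundle $\cO_{\mathcal{C}}(1)$ is globally generated and ample over $Y$, so $\cL$ is ample. The fiber over $w=1$ is $(X,L)$.

The space $\cX$ is irreducible, and smooth along $\upsilon=0$. Its open subset $\upsilon\ne0$ is the normal variety $\mathrm{Spec}_Y\mathcal{R}$, on which $\upsilon$ identifies $\cL$ with $H$. Since $\mathcal{D}$ is trivial along $\P^1$, this variety is a product with $\P^1$. It is smooth off $Y$, and it is a vector bundle over the smooth part of $Y$. This proves (i).

For (ii), take
\[
\varphi_0=\varrho_1+f+\log|s|^2+\log\big(|y'-\zeta y''|^2+|\zeta y'|^2+|y''|^2+|\zeta y''|^2\big).
\]
The last term is a Fubini-Study weight for the Segre embedding of $\P^1\times\P^{2N+1}$. So $\varphi_0$ has positive curvature when $f$ is small. The expression in parentheses equals
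\[
|y'|^2+|y''-\bar\zeta y'|^2+2|\zeta|^2|y''|^2,
\]
and its minimum over $y''$ is $e^\mu|y'|^2$. Also $|\varsigma|\le|s||y'|$, with equality for $y'=\bar s$. Hence the minimum of $\varphi_0-\log|\varsigma|^2$ on each fiber of $p$ is $\Psi$.

On $\partial\cX_D$ we have $|\upsilon|=|\varsigma|$. So if $v\le\Psi$ is a psh weight on $H$, then $v+\log|\upsilon|^2$ is a competitor for $\Phi$, and $\Phi|_Y\ge v$. On the other hand, let $x\in X$ with $\varsigma(x)\ne0$. The closure of its orbit meets $\cX_D$ in a disc with center $p(x)\in Y$. On this disc $\Phi-\log|\upsilon|^2$ is subharmonic, with constant boundary value $(\varphi_0-\log|\varsigma|^2)(x)$. Therefore $\Phi|_Y\le\Psi$. Since $\Phi|_Y$ is psh, (ii) follows. Q.E.D.

\v
{\it Proof of Theorem \ref{two}.} It remains to choose one function $f$ which accommodates all the discs $\gamma_J$. Put $a_J=2^{-J}$ and $T_J\zeta=10\cdot2^J(\zeta-a_J)$. The discs $|T_J\zeta|\le3$ are disjoint. Let $\lambda\ge0$ be a smooth radial subharmonic function on $\C$ which vanishes on the unit disc, and which is harmonic and at least $2$ for $|\zeta|\ge2$. Set
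\[
\lambda_J=e^{-J^2}\lambda\circ T_J,\qquad\varrho_2=\sum_{J\ge J_0}\lambda_J.
\]

Let $f_0=\chi_0(\zeta/r)(\varrho_2-\mu)$, where $\chi_0$ is a cutoff function equal to $1$ on the unit disc. Since $\mu=O(|\zeta|^4)$, we can make $f_0$ as small as we like in $C^2$ by taking first $r$ small and then $J_0$ large. For large $J_0$ we also have $\varrho_2\le\mu$ on $|\zeta|\ge r$. Hence $\mu+f_0\ge\varrho_2$ everywhere, with equality on the discs $|T_J\zeta|\le3$, $J\ge J_0$.

By Lemma \ref{disc}(i) and (iii), there are smooth functions $\chi_J:Y_0\times\C\to[0,1]$ such that $\chi_J=0$ on $\Gamma_J$ and for $|\zeta|\ge3$, while $\chi_J=1$ wherever $h^J>0$ and $|\zeta|\le2$. We may take them independent of $x$ near the cusps, with $\|\chi_J\|_{C^l}\le C_le^{ClJ^2}$ for all $l$. Put
\[
\epsilon_J=e^{-J^2\log J},\qquad f=f_0+\sum_{J\ge J_0}\epsilon_J\chi_J(x,T_J\zeta).
\]
Then $f$ is smooth, and small in $C^2$ if $J_0$ is large. Let $\varphi_0$ be given by Lemma \ref{config}.

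On the disc $\zeta\mapsto(\gamma_J(\zeta),T_J^{-1}\zeta)$, the function $\varrho_2$ is harmonic, and $\Psi=\varrho_2$ on the boundary. By the maximum principle,
\begin{equation}\label{upper}
\Phi(\gamma_J(0),a_J)\le\varrho_2(a_J).
\end{equation}

For a lower bound at the cusp, let
\[
v=\varrho_2+\max\big(\epsilon_J^2\,h^J(x,T_J\zeta)-\lambda_J,\ \varrho_1-e^{-J^2}\big)\qquad\text{on }\cB\times\{|T_J\zeta|<2\},
\]
and let $v=\varrho_2+\varrho_1-e^{-J^2}$ elsewhere. For large $J$, we have $\epsilon_J^2h^J\le\epsilon_J\chi_J\le\frac12e^{-J^2}$ on this open set. So the second entry of the maximum is the larger one near its boundary, and $v\le\Psi$ everywhere. As $\varrho_2-\lambda_J$ is subharmonic, $v$ is a psh weight on $H$. By Lemma \ref{config},
\begin{equation}\label{lower}
\Phi(o,a_J)\ge v(o,a_J)\ge\varrho_2(a_J)+\epsilon_J^2.
\end{equation}

The points in (\ref{upper}) and (\ref{lower}) are at distance at most $\delta_J=C\exp(-e^{cJ})$. Hence
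\[
\osc_{\cX_D}(\delta_J)\ge\tfrac12\,e^{-2J^2\log J}
\]
for all large $J$. Since $\osc_{\cX_D}$ is increasing, this gives the stated lower bound.

Finally, suppose that $u$ were H\"older continuous on a resolution. The \L ojasiewicz inequality and Lemma \ref{edge} would then give $|u(z,\zeta)-u(0,\zeta)|\le C|z|^\alpha$ along the edge $\{o\}\times\P^1$, for some $\alpha>0$. This contradicts (\ref{upper}) and (\ref{lower}). Q.E.D.

\end{document}
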